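\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\w}{{\mathfrak w}}
\newcommand{\ma}{{\mathfrak a}}
\newcommand{\mc}{{\mathfrak c}}
\newcommand{\mk}{{\mathfrak k}}
\newcommand{\ml}{{\mathfrak l}}
\newcommand{\mr}{{\mathfrak r}}
\newcommand{\mt}{{\mathfrak t}}
\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rad}{\operatorname{rad}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{Th}{\indent\sc Theorem}
\newtheorem{Lm}{\indent\sc Lemma}
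\newtheorem{Cr}{\indent\sc Corollary}
\newtheorem{Ps}{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{Df}{\indent\sc Definition}
\newtheorem{Ex}{\indent\sc Example}

\title{A Metric Structure Theorem for\\ Homogeneous Locally Conformally K\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all homogeneous locally conformally K\"ahler (l.c.K.) metrics, with no compactness
assumption and no condition on the group. Each is obtained by adding flat fibers to a metric which
either has a potential from an explicit list or belongs to one of three exceptional families.
The same description holds for all locally homogeneous l.c.K. metrics, and we decide which of these
have a globally homogeneous model.
\end{abstract}

\section*{Introduction}

A Hermitian manifold $(M,J)$ with fundamental form $\Omega$ is {\em locally conformally K\"ahler}
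({\em l.c.K.}) if $d\Omega=\theta\wedge\Omega$ for a closed $1$-form $\theta$, the Lee form. It is of
{\em Vaisman type} if $\theta$ is parallel and non-zero. On the universal covering we can write
$\theta=-d\log\varphi$, and then $\omega=\varphi\,\Omega$ is a K\"ahler form on which automorphisms
act by homotheties. For a Vaisman metric, $\omega$ is a constant multiple of $dd^c\varphi$.
\smallskip

Hasegawa and Kamishima \cite{HK} proved a metric structure theorem: a compact homogeneous l.c.K.
manifold with $\theta\ne0$ is of Vaisman type. Other proofs are in \cite{GMO}, \cite{OV}.
Alekseevsky, Cort\'es, Hasegawa and Kamishima \cite{ACHK} extended it to reductive groups whose
isotropy subgroup has compact normalizer. They also determined the left-invariant structures on
reductive groups, some of which are not Vaisman. Homogeneous Vaisman manifolds of unimodular groups are
described in \cite{AHK}, and l.c.K. structures on solvable groups of dimension four in \cite{AO}.
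In this paper we drop all of these restrictions.
\smallskip

Our main result (Theorem 3) determines the metric of every homogeneous l.c.K. manifold with
$\theta\neq0$. Its universal covering is a {\em flat extension} $N\times W$, with
$\omega=\omega_N+\omega_W$ for a symplectic vector space $W$, and exactly one of the following holds.
\begin{itemize}
\item $\omega_N$ is a constant multiple of $dd^c\varphi$. The pairs $(N,\varphi)$ which occur are of
five explicit types (Theorem 2), and the Vaisman manifolds form one of them.
\item $N$ is a Siegel domain, $\varphi$ is pluriharmonic, and $\omega_N=dd^c(\varphi\log\kappa)$ for a
power function $\kappa$.
\item $N$ belongs to one of three exceptional families. These live on the tangent bundle of the ball
minus its zero section, on $\C^{2k}\setminus\R^{2k}$, and on the exterior of a quadric in $\C^2$.
\end{itemize}
The proof needs only a transitive Lie algebra, so it applies to locally homogeneous metrics, complete or
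not. The only obstruction to a global model is an integrality condition over a Vaisman base
(Theorem 4). The metric theorem of \cite{HK} is a special case (Corollary 2). The classification is in
terms of homogeneous K\"ahler manifolds, homogeneous Siegel domains, and linear representations of
their groups; we do not enumerate these data.
\smallskip

The proof rests on the following observations. (1) A semi-positive closed $(1,1)$-form which the group
rescales has a holomorphic period map along each leaf of its kernel. The Schwarz lemma then fixes the
weights of a grading of the Lie algebra. (2) Applied to the pencil spanned by $\omega$ and
$dd^c\varphi$, this shows that $dd^c\varphi$ is always semi-definite, and splits off the flat fibers
(Theorem 1). (3) The base is a Vaisman cone, or is built like a Siegel domain on an open orbit of a
linear group, which need not be convex. (4) If this orbit carries a Lorentzian Hessian, a minimal
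invariant subspace determines $\varphi$. (5) The form $\omega_N$ can differ from its expected value only
at three resonances of the weights, and each resonance determines $N$.
\smallskip

Several tools are borrowed. The period map is the twist of a Monge--Amp\`ere foliation studied by
Bedford and Burns \cite{BB}. Lemma 1 (iii) is the normal form of a symplectic representation from the
theory of homogeneous K\"ahler manifolds \cite{GV}, \cite{DN}. Flat extensions are a conformal version of
Kuga fiber spaces \cite{Sa}; extensions of l.c.K. Lie algebras by representations are used in \cite{AO}.
Lemma 7 is the convexity argument of Koszul and Shima \cite{Ko}, \cite{Sh}, and Lemma 10 is modelled on
Vinberg's decomposition of homogeneous cones \cite{V2}.

\section{Preliminaries}

\begin{Df}
An l.c.K. manifold is {\em homogeneous} if a connected Lie group acts transitively on it by holomorphic
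isometries. It is {\em locally homogeneous} if near each point it has a transitive Lie algebra of
holomorphic Killing fields. We always assume $\theta\neq0$.
\end{Df}

Fix a point $o$ and such an algebra $\g$, with isotropy algebra $\h$. A Killing field is determined by its
$1$-jet, so $\h$ acts faithfully on $\g$, by endomorphisms which are skew for a suitable scalar product.
Let $G$ be the simply connected group of $\g$, and $H$ the connected subgroup of $\h$. If $H$ is closed we
replace $M$ by $G/H$, which is the universal covering of $M$ when $M$ is homogeneous. Otherwise $M$ stands
for a neighborhood of $o$, and statements about it are local.

We identify $T_oM$ with $\g/\h$ and view invariant forms as forms on $\g$, so that
$d\zeta(X,Y)=-\zeta([X,Y])$. With $d^cf=-df\circ J$ we put
$$\chi=d\log\varphi=-\theta,\qquad \eta=d^c\log\varphi,\qquad
\tau=dd^c\varphi=\varphi\,(d\eta+\chi\wedge\eta).$$
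A tensor $\sigma$ is {\em semi-invariant} with character $\chi_\sigma\in\g^*$ if
$\cL_X\sigma=\chi_\sigma(X)\sigma$ for all $X\in\g$. Thus $\varphi,\omega,\tau$ have character $\chi$.
We work with the data $(M,\omega,\varphi)$, and in this form we allow complex dimension one. The
$(1,1)$-form $\chi\wedge\eta$ is semi-positive of rank one.

The subalgebra $\q\subset\g_\C$ is the preimage of $T^{0,1}_oM$. A subalgebra $\mk\supset\h$ is
{\em complex} if $\mk/\h$ is $J$-stable. Its orbit is a complex submanifold, to which the lemmas of
Sections 1 and 2 apply when $\chi(\mk)\ne0$. The {\em weights} of an endomorphism are the real parts of
its eigenvalues; the weight spaces of a derivation form a grading.

For a symplectic vector space $Q$, let $\mathfrak S(Q)$ be the space of compatible positive complex
structures. It is embedded in the complex Lagrangian Grassmannian by $J\mapsto Q^{0,1}$, and is
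biholomorphic to a bounded domain.

\begin{Lm}
Let $\sigma\ge0$ be a closed semi-invariant real $(1,1)$-form. Let $\mk$ be its kernel at $o$, a complex
subalgebra, and let $Q=\g/\mk$.
\begin{itemize}
\item[(i)] For $Y\in\mk$, $\ad Y-\frac12\chi_\sigma(Y)$ is symplectic on $(Q,\sigma)$. The period map
$k\cdot o\mapsto \Ad(k)J\Ad(k)^{-1}$, from the orbit of $\mk$ to $\mathfrak S(Q)$, is holomorphic.
\end{itemize}
Let $E,e\in\mk\setminus\h$ satisfy $Je=E$ modulo $\h$, and put $m=\frac12\chi_\sigma(E)$.
\begin{itemize}
\item[(ii)] If $[E,e]=0$, then $\ad E$ and $\ad e$ commute with $J$ on $Q$, and $\ad E$ has the single
weight $m$.
\item[(iii)] If $[E,e]=e$, then $Q=Q_-\oplus Q_0\oplus Q_+$, where $\ad E$ has weights
$m-\frac12,m,m+\frac12$. We have $JQ_0=Q_0$, $JQ_-=Q_+$, $J=\ad e$ on $Q_-$, and
$\exp(-i\ad e)\,Q^{0,1}=(Q_-)_\C\oplus Q_0^{0,1}$.
\end{itemize}
\end{Lm}

\begin{proof}
The form $\sigma$ is basic for its kernel foliation, which $\g$ preserves. So the functions
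$\sigma(X,X')$, for $X,X'\in\g$, are constant on leaves, which is the first claim. The kernel of the
evaluation $\g_\C\to T^{1,0}_xM$ depends holomorphically on $x$ and equals $\Ad(k)\q$ at $x=k\cdot o$.
Its image in $Q_\C$ is the period map. This proves (i).

The simply connected group of $\langle E,e\rangle$, with its left-invariant complex structure, is $\C$ in
case (ii) and the upper half-plane in case (iii). The period map is defined on all of it. So (ii) follows
from Liouville's theorem.

In case (iii) put $A=\ad E-m$ and $R=\ad e$ on $Q$. Given $v\in Q$, choose a symplectic basis in which
$|v|^2={}^tv\,\Pi^{-1}v$, where $\Pi>0$ is the imaginary part of the period matrix. The entries of $\Pi$ are
harmonic. Harnack's inequality gives $|\exp(tA)v|^2\le\exp(|t|)\,|v|^2$, so the weights of $A$ lie in
$[-\frac12,\frac12]$. Write $Q=Q_-\oplus Q_0\oplus Q_+$, where $Q_\pm$ have weights $\pm\frac12$ and
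$Q_0$ is the sum of the other weight spaces. Since $R$ raises weights by $1$, it kills $Q_0+Q_+$.

As $E-ie\in\q$, the operator $A-iR=\exp(iR)A\exp(-iR)$ preserves $Q^{0,1}$. Hence
$\exp(-iR)Q^{0,1}$ is $A$-stable, and $Q^{0,1}$ splits along $Q_0\oplus(Q_-+Q_+)$. On $Q_0$ the operator
$A$ commutes with $J$, so it is skew there. Since $Q_+$ is isotropic, $(Q_+)_\C\cap Q^{0,1}=0$. Counting
dimensions, $\exp(-iR)Q^{0,1}$ contains $(Q_-)_\C$. Thus $v+iRv\in Q^{0,1}$, that is $Jv=Rv$, for
$v\in Q_-$.
\end{proof}

\begin{Lm}
Let $\mu$ be an invariant $(0,1)$-form with $\bar\partial(\varphi\mu)=0$. If for some $X\in\q$ the number
$\chi(X)$ is not an eigenvalue of $\ad X$ on $\q$, then $\varphi\mu\in\C\,\bar\partial\varphi$.
\end{Lm}

\begin{proof}
On $\q$ we have $\mu([X,Y])=\chi(X)\mu(Y)-\chi(Y)\mu(X)$, and $\chi$ satisfies the same identity. Since
$0$ is an eigenvalue of $\ad X$, we have $\chi(X)\neq0$. Subtracting a multiple of $\chi$, we may assume
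$\mu(X)=0$. Then $\mu\circ(\ad X-\chi(X))=0$, so $\mu=0$.
\end{proof}

\begin{Df}
Let $(N,\omega_N,\varphi)$ be as above, with a transitive algebra $\g_N$ which need not be effective. Let
$\g_N$ act linearly on a symplectic vector space $(W,\omega_W)$, possibly zero, so that $\omega_W$ has
character $\chi$. Let $j:N\to\mathfrak S(W)$ be equivariant and holomorphic. The {\em flat extension} of $N$
by these data is $N\times W$, with the complex structure $J_N\oplus j(x)$ at $(x,w)$, the K\"ahler form
$\omega_N+\omega_W$, the function $\varphi$, and the transitive algebra $\g_N\ltimes W$.
\end{Df}

This complex structure is integrable, being that of the holomorphic vector bundle with fibers
$W_\C/W^{0,1}_{j(x)}$.

\begin{Lm}
In Lemma 1 suppose that $\chi(\mk)=0$ and $\mk=\h+\w$, where $\w$ is an ideal of $\mk$ acting nilpotently
on $\g$. Then $M$ is a flat extension whose fibers are the leaves of $\ker\sigma$.
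\end{Lm}

\begin{proof}
We have $\w\cap\h=0$. A nilpotent Lie algebra with a K\"ahler structure is abelian \cite{Ha}, so the group
of $\w$ is $\C^k$ and the period map is constant. As $\mk$ is traceless on $Q$, it follows that $\mk$ acts on
$Q$ by skew endomorphisms. Hence $\w$ acts trivially on $Q$.

Let $\mathfrak i$ be the kernel of the action of $\mk$ on $Q$. For $Y\in\mathfrak i$, the expression
$\langle[[Y,X_1],X_2],X_3\rangle$ on $Q$ is symmetric in $X_1,X_2$ and skew in $X_2,X_3$, so it vanishes.
Thus $\mathfrak i$ is an ideal of $\g$. Its nilradical is an ideal of $\g$ which contains $\w$ and meets
$\h$ trivially, so it equals $\w$.

By $d\Omega=-\chi\wedge\Omega$, the $\Omega$-orthogonal space $\g_N$ of $\w$ is a complex subalgebra, and
it acts on $(\w,\Omega)$ with character $\chi$. We have $\g=\g_N\ltimes\w$. Let $N$ be the orbit of $\g_N$.
The map $j(k\cdot o)=\Ad(k)(\q\cap\w_\C)$ is holomorphic, as in Lemma 1. The map
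$(x,w)\mapsto\exp(w)x$ is equivariant and preserves $J$ and $\omega$ at $o$, so it identifies the flat
extension with $M$.
\end{proof}

\section{A reduction theorem for homogeneous l.c.K. manifolds}

In this section we show that $\tau$ is semi-definite and split off its kernel. For $s\in\R$ put
$\tau_s=d(\varphi^s\eta)=\varphi^s(d\eta+s\chi\wedge\eta)$. This is a closed real $(1,1)$-form with
character $s\chi$, and $\tau_1=\tau$.

\begin{Lm}
Suppose that $\tau$ is semi-definite, with kernel $\mk$. There are $s\in\R$ and elements $E,e$ of
$\mk'=\ker\tau_s$ commuting with $\h$, with $Je=E$ and $\chi(e)=0$, such that the following hold for
$a=\chi(E)$ and $\mc=\h+\langle E,e\rangle$.
\begin{itemize}
\item[(i)] $\tau_s$ is semi-definite. If $\chi(\mk)\neq0$, then $s=1$. Otherwise
$\mk'=\mk\oplus\langle E,e\rangle$, with $s<1$ if $\tau\ge0$ and $s>1$ if $\tau\le0$.
\item[(ii)] If $s=0$, then $[E,e]=0$ and $a=1$. Lemma 1 (ii) holds on $\g/\mk'$ with $m=0$, and on
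$\mk'/\mc$ with $m=\frac12$.
\item[(iii)] If $s\ne0$, then $[E,e]=e$ and $a=1/s$. Lemma 1 (iii) holds on $\g/\mk'$ with $m=\frac12$, and
on $\mk'/\mc$ with $m=\frac a2$.
\end{itemize}
\end{Lm}

\begin{proof}
If $\chi(\mk)=0$, there is a unique $s\ne1$ for which the rank one perturbation $\tau_s$ of $\tau$ is
semi-definite with a larger kernel. In all cases $\chi(\mk')\neq0$.

On the orbit of $\mk'$ we have $d\eta=-s\chi\wedge\eta$, so $\varphi\,\chi\wedge\eta$ is closed there. For a
suitable $t$, the form $\sigma=\omega-t\varphi\,\chi\wedge\eta$ on this orbit is semi-positive, and its
kernel $\mc$ is such that $\mc/\h$ is a complex line on which $\chi\neq0$. The algebra $\h$ acts trivially on
this line, so we can choose $E,e\in\mc$ commuting with $\h$, with $Je=E$ and $\chi(e)=0$. Evaluating
$d\eta$ gives $[E,e]=s\chi(E)e+z$, with $z$ central in $\h$. If $s\neq0$ we rescale so that $\chi(E)=1/s$,
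and replace $e$ by $e+z$. If $s=0$ we rescale so that $\chi(E)=1$. Then $z=[E,e]$ commutes with $E$, so
$\ad z$ is nilpotent and $z=0$. Now apply Lemma 1 to $\pm\tau_s$ and to $\sigma$.
\end{proof}

Let $V$ be a real and $P$ a complex vector space, $F:P\times P\to V_\C$ a Hermitian map, and
$\cO\subset V$ a connected open set. Put
$$D(\cO,F)=\{(z,u)\in V_\C\times P\mid x:=\Im z-F(u,u)\in\cO\}.$$
This is a {\em Siegel domain} if $\cO$ is a convex cone containing no line and
$F(u,u)\in\overline\cO\setminus\{0\}$ for $u\ne0$. A Siegel domain is biholomorphic to a bounded domain.
A {\em power function} on it is a positive function which is semi-invariant under a transitive group of
affine automorphisms.

\begin{Lm}
In Lemma 4 suppose that $s=1$, or that $\tau$ is definite and $s\ne0$. Then $\g=\ml\oplus P\oplus V$, with
weights $0,\frac12,1$ for $\ad E$. The subgroup $H$ is closed, and $M$ is the universal covering of
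$D(\cO,F)$, where $\cO$ is the open orbit of $e\in V$ under the group $L$ of $\ml$. The function $\varphi$
depends only on $x$. Moreover $JP=P$ and $J\ml=V$ modulo $\h$, and $\ad(E-ie)$ has weights $0,\frac12$
on $\q$.
\end{Lm}

\begin{proof}
The weights are given by Lemma 4. The subalgebra $\q'=\exp(-i\ad e)\q$ contains $E$, so it is graded.
Apply Lemma 1 (iii) to the quotients of the filtration $\h\subset\mc\subset\mk'\subset\g$. We get
$\q'=\ml_\C\oplus P^{0,1}$ for a complex structure on $P$. Since $\q'$ is a subalgebra, $\ml$ acts complex
linearly on $P$, and $F(u,u')=\frac14([Ju,u']+i[u,u'])$ is Hermitian.

Let $L$ act linearly on $V_\C\times P$, and let $\exp(v+u_0)$, for $v\in V$ and $u_0\in P$, act by
$$(z,u)\mapsto(z+v+2iF(u,u_0)+iF(u_0,u_0),\,u+u_0).$$
This is an affine action of $G$, and these last maps preserve $x$. The isotropy algebra in $\g_\C$ is $\q'$
at the origin, hence $\q$ at $(ie,0)$. So the orbit of $(ie,0)$, which is $D(\cO,F)$, is open and is covered
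biholomorphically by $G/H$. Finally $\chi(P+V)=0$.
\end{proof}

In this situation we say that $M$ is of {\em Siegel type}.

\begin{Df}
Let $(B,\beta)$ be a K\"ahler manifold. The {\em cone} over $B$ is given locally by $B\times\C$ with
$\varphi=\exp(w+\bar w+k)$, where $dd^ck=\beta$. It carries the holomorphic field $Z=\partial/\partial w$.
The form $dd^c\varphi/\varphi$ is of Vaisman type.
\end{Df}

\begin{Th}
On a locally homogeneous l.c.K. manifold $M$ the form $\tau$ is semi-definite. Either $M$ is of Siegel type
with $a=1$, or $M$ is a flat extension of a manifold $N$ on which $\tau$ is definite. In the second case $N$
is of Siegel type with $a\ne0,1$, or is the cone over a simply connected homogeneous K\"ahler manifold $B$.
\end{Th}

\begin{proof}
Suppose that $\tau$ has a negative eigenvalue. Choose $t>0$ such that $\sigma=\omega+t\tau$ is
semi-positive and degenerate, and let $\n$ be its kernel. On the orbit of $\n$ we have $\tau<0$. Lemmas 4
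and 5 give $E,e\in\n$ with $0<a<1$, and $\n$ has weights $0,\frac12,1$. By Lemma 1, $\g/\n$ has weights
$\frac{a-1}2,\frac a2,\frac{a+1}2$, and none of these lies in $\frac12\Z$. So $\g=\n\oplus\w$, where
$\w=\w_-+\w_0+\w_+$ is the sum of the corresponding weight spaces.

Since $\q$ is stable under $\ad(E-ie)$, it splits along this decomposition. Thus $J\w=\w$ modulo $\h$, and
$\eta$ vanishes on all weight spaces except that of weight $1$. Hence $d\eta$ pairs only weights with sum
$1$. The only such pair involving $\w$ is $(\w_0,\w_+)$, for $a=\frac12$. But
$d\eta(\w_0,\w_+)=d\eta(J\w_0,J\w_+)=d\eta(\w_0,\w_-)=0$. So $\w\subset\ker\tau$, and $\tau\le0$. This
proves that $\tau$ is always semi-definite.
\smallskip

Now apply Lemma 4 to $M$. The case $s=1$ is Lemma 5, so let $s\neq1$. Since $d\eta=-s\chi\wedge\eta$ on
$\mk'$, the subalgebra $\mk=\mk'\cap\ker\chi\cap\ker\eta$ is an ideal of $\mk'$, and
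$\mk/\h\cong\mk'/\mc$. The grading of the semi-simple algebra $\mk/\rad\mk$ is defined by an element of
weight $0$ with real spectrum. If $a\ne-1$, the weight $0$ part of $\mk$ is $\h$, so this element vanishes.
If $a=-1$, there are no positive weights, and it vanishes too. So the non-zero weight spaces of $\mk$ lie
in $\rad\mk$, and hence in the ideal $\w=[\mk',\rad\mk]$. When $a=-1$, the weight $0$ part of $\mk/\h$ is
the image under $\ad e$ of the weight $-1$ part. In all cases, then, $\mk=\h+\w$. The ideal $\w$ lies in
$[\mk',\rad\mk']$, so it acts nilpotently on $\g$. Lemma 3, for $\pm\tau$, shows that $M$ is a flat extension
of a manifold $N$ with $\tau$ definite.
\smallskip

We may now assume $M=N$. If $s\ne0$ we use Lemma 5. If $s=0$, then $\mc$ is the Lie algebra of the
stabilizer $G_\eta$ of $\eta\in\g^*$. By Lemma 4 (ii), $B=G/G_\eta^0$ is a homogeneous K\"ahler manifold
with K\"ahler form $\beta=d\eta$. The maps $\ad E$ and $\ad e$ preserve $\chi$ and $\eta$, so they commute
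with $J$ on $\g/\h$. Hence $E$ and $e$ define invariant holomorphic vector fields, and $Z=E+ie$ satisfies
$Z\varphi=\varphi$. So $N$ is the cone over $B$. If $H$ is closed, $N\to B$ is a principal bundle with group
$G_\eta^0/H$, which is $\C$ or $\C^*$.
\end{proof}

\section{Potentials of homogeneous l.c.K. manifolds}

Until Theorem 2, $M$ is of Siegel type. We regard $\varphi$ as a function on the universal covering
$\widetilde\cO$ of $\cO$, and write $\psi''$ for the Hessian of a function $\psi$ there. Let $\delta$ be the
endomorphism equal to $1$ on $V$ and to $\frac12$ on $P$. It commutes with $L$, and $\delta e=Ee$. So it
defines a complete vector field on $M$ with $\delta\varphi=a\varphi$.

The forms $\xi^j=\partial x^j$ and $du^k$ are a $(1,0)$-coframe invariant under $P+V$. In this coframe the
Levi form of $\psi(x)$ is
\begin{equation}\label{levi}
\psi''(\xi,\bar\xi)-d\psi(F(du,du)).
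\end{equation}

\begin{Lm}
A closed real $(1,1)$-form invariant under $P+V$ is uniquely a sum
$dd^c\Psi+\gamma_\Lambda+\gamma_\Xi$, where
$$\Psi=\psi(x)+C(u,u),\qquad \gamma_\Lambda=\sum\Lambda_{jl}\,\xi^j\wedge\bar\xi^l,\qquad
\gamma_\Xi=\Re\sum\Xi_{jk}\,\xi^j\wedge d\bar u^k.$$
Here $C$ is Hermitian, $\Lambda$ is real and skew, all three tensors $C,\Lambda,\Xi$ are constant, and
$\sum\Xi_{jk}\,\bar\partial\xi^j\wedge d\bar u^k=0$. The function $\Psi$ is unique up to an affine function
of $\Im z$.
\end{Lm}

\begin{proof}
The coefficients of the form are functions of $x$. Let $A$ and $C$ be its Hermitian $\xi\bar\xi$ and
$du\,d\bar u$ blocks, and $\Xi$ its mixed block. We apply $\bar\partial$, using $\bar\partial x=\bar\xi$ and
$\bar\partial\xi^j=\sum F^j_{kl}\,du^k\wedge d\bar u^l$.

The $\xi\bar\xi\bar\xi$ terms say that $\partial_rA_{jl}$ is symmetric in $r,l$. So $\Re A$ is a Hessian,
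and the skew part $\Im A$ is constant. Subtracting some $dd^c\psi$, we may assume $\Re A=0$. The
$\xi\,\bar\xi\,d\bar u$ terms say that $\Xi$ is constant, and the $du\,d\bar u\,d\bar u$ terms give the stated
relation. The $du\,d\bar u\,\bar\xi$ terms equate the Hermitian matrix $\partial_lC$, up to sign, with the
skew-Hermitian matrix $\sum_jA_{jl}F^j$. So both vanish. Uniqueness follows from (\ref{levi}).
\end{proof}

\begin{Ps}
If $a\neq1$, then $\omega=c_0\tau+\gamma_\Lambda+\gamma_\Xi$ with $c_0\in\R$. The tensors $\Lambda$ and
$\Xi$ have character $\chi$; we have $\Lambda=0$ unless $a=2$, and $\Xi=0$ unless $a=\frac32$. If $a=1$,
then $\omega=dd^c\Psi$ and $\tau=0$.
\end{Ps}

\begin{proof}
The decomposition of Lemma 6 is $L$-equivariant, and $E$ acts on $\Lambda$ and $\Xi$ with weights $2$ and
$\frac32$. This gives the claims on $\Lambda$ and $\Xi$. For $Y\in\ml$, the function $Y\Psi-\chi(Y)\Psi$ is
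affine in $\Im z$. Affine functions have weights $0$ and $1$. We can therefore choose $\Psi$ of weight $a$,
and then $Y\Psi-\chi(Y)\Psi$ has weight $a$ as well. If $a\ne1$, it vanishes. Then $C=0$, since $C$ has
weight $1$, and $\psi=c_0\varphi$.

If $a=1$, then $Y\Psi-\chi(Y)\Psi$ is linear in $\Im z$, so it is killed by $\delta-1$. Hence the function
$(\delta-1)\Psi=(\delta-1)\psi$ has character $\chi$, and equals $c_0\varphi$. Differentiating,
$\psi''(x,\cdot)=c_0\,d\varphi$, so $c_0>0$. The flow of $\delta$ carries $\omega$ to
$\exp(t)(\omega+c_0t\tau)$. This is positive for every real $t$, so $\tau=0$.
\end{proof}

We may assume that $L$ is the identity component of a real algebraic subgroup of $GL(V)\times GL(P)$. To see
this, note first that $d\log\varphi$ is rational, because $d\log\varphi(Yx)=\chi(Y)$ for $Y\in\ml$. If
$\tau$ is definite, then $\pm\tau/\varphi$ is a rational invariant Hermitian metric. If $\tau=0$, then by
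(\ref{levi}) $\varphi=\ell(x)$ is linear and $\ell\circ F=0$. The functions $d\psi(Yx-\chi(Y)x)$ are linear
in $x$, and the vectors $Yx-\chi(Y)x$ span $\ker\ell$. Together with $\psi''(x,\cdot)=c_0\ell$, this shows
that $\omega/\varphi$ is rational.

In both cases the identity component of the Zariski closure of $L$ preserves $F$, $d\log\varphi$ and a
Hermitian metric. It has the same open orbit, with compact stabilizers. These stabilizers fix $\Lambda$ and
$\Xi$, since they preserve the real lines spanned by them. So we may replace $L$ by this group. In
particular $\delta\in\ml$.

\begin{Lm}
Let $\Sigma$ be a connected manifold with a local diffeomorphism into an affine space. Suppose that a
transitive group of locally affine maps preserves a Riemannian metric $g$, and that a function $f$ satisfies
$f''\ge0$ and $f''+df^2\ge g$. Then $\Sigma$ is embedded as a convex domain, and the sets $\{f\le r\}$ are
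closed in the affine space.
\end{Lm}

\begin{proof}
By homogeneity there is $\epsilon>0$ such that each vector of length at most $\epsilon$ is the initial
velocity of a segment parametrized by $[0,1]$. So a segment $[0,1)$ which cannot be continued has speed at
least $\epsilon/(1-t)$. The convex function $f$ is bounded below on it. Hence
$(\exp f)''\ge{\rm const}\cdot(1-t)^{-2}$, and $f\to\infty$.

Let $[x,y]$ and $[y,z]$ be segments, and move a point $y_t$ from $y$ to $z$. The segment $[x,y_t]$ can be
continued in $t$ along an open interval. On all these segments $f\le\max(f(x),f(y),f(z))$, so the interval
is also closed. Thus any two points are joined by a segment, and both claims follow.
\end{proof}

\begin{Lm}
Let $\cO$ be an open orbit of a connected linear group which preserves $F$ and contains the dilations. Let
$f$ be a function on $\widetilde\cO$ with $df$ invariant, $f''>0$, and $df(F(u,u))<0$ for $u\ne0$. Then
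$D(\cO,F)$ is a Siegel domain, and $df_x(v)<0$ for all $x,v\in\cO$.
\end{Lm}

\begin{proof}
By Lemma 7, $\cO$ is a convex cone. The constant $df_x(x)=-f''(x,x)$ is negative, so $f(x+tv)\to-\infty$ as
$t\to\infty$. Hence $df_x(v)<0$. The covectors $df_x$ fill an open set, so $\cO$ contains no line. Since $f$
decreases in the direction $F(u,u)$, the rays in this direction stay in $\cO$.
\end{proof}

We also use a standard fact \cite{V2}. An open convex cone containing no line has a Riemannian metric invariant
under all its linear automorphisms, namely the Hessian of the logarithm of its characteristic function.
So a connected closed group of automorphisms has compact stabilizers, and is transitive if it has an open
orbit.

\begin{Ps}
If $\tau=0$, then $M$ is a flat extension of a homogeneous Siegel domain $N$, and
$\omega_N=dd^c(\varphi\log\kappa)$. Here $\varphi$ and $\kappa$ are power functions for the same group.
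\end{Ps}

\begin{proof}
Lemma 7 applies to $\psi$ on the slice $\{\ell=1\}$, so $\cO$ is a convex cone. By (\ref{levi}),
$d\psi(F(u,u))\le C(u,u)$ everywhere. So rays in the direction $F(u,u)$ stay in the slice, and
$F(u,u)\in\overline\cO$. Divide $V$ by the largest subspace $V_\infty$ contained in $\overline\cO$, and
divide $P$ by $\{u\mid F(u,u)\in V_\infty\}$. Then $M$ is the preimage of a homogeneous Siegel domain $N$
under a linear projection.

Let $\sigma$ be the pull-back of the Bergman form of $N$. Its kernel is the Lie algebra of the stabilizer of a
fiber, and $\varphi$ is constant on fibers. This stabilizer is an algebraic group acting transitively on an
affine space. A Levi subgroup fixes a point, so the unipotent radical is transitive. Lemma 3 shows that $M$
is a flat extension of $N$.
\smallskip

We may now assume $M=N$. By \cite{V1}, $L$ is the product of a compact and a triangular subgroup. The compact
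one fixes a point of $\cO$. So a split solvable algebra $\s$, containing $\delta$ and $V$, acts simply
transitively on $N$. We use the root decomposition of Pyatetskii-Shapiro \cite{PS}:
$\s=\ma\oplus\bigoplus\s_\rho$, with $\ma$ abelian and $[\s,\s]=\bigoplus\s_\rho$. For a basis
$\epsilon_j$ of $\ma^*$, the roots are among $\epsilon_j$, $\frac12\epsilon_j$ and
$\frac12(\epsilon_j\pm\epsilon_l)$ with $l<j$. We have $\dim\s_{\epsilon_j}=1$ and
$J\ma=\bigoplus\s_{\epsilon_j}$. The map $J$ preserves $\s_{\epsilon_j/2}$ and interchanges the spaces
$\s_{(\epsilon_j\pm\epsilon_l)/2}$. Finally $[JX,X]\neq0$ for $X\ne0$.

The equation $\tau=0$ reads $\eta([X,Y])=\chi(X)\eta(Y)-\chi(Y)\eta(X)$. So $\chi=\epsilon_j$ for some $j$,
the form $\eta$ is supported on $\s_\chi$, and $\eta$ kills all brackets of root vectors. It follows that
$\chi$ is not a sum of two roots: otherwise some root vector $X$ would have $0\ne[JX,X]\in\s_\chi$.

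The form $\Omega$ is closed for $d+\chi\wedge$. By Cartan's formula its components of $\ma$-weight other than
$\chi$ are exact for this operator. The remaining component is $\nu\wedge\eta$, with $\nu\in\ma^*$. Write
$\nu=d\log\kappa$. Since
$$dd^c(\varphi\log\kappa)=\varphi\,\nu\wedge\eta+d(\varphi\,d^c\log\kappa),$$
we get $\omega-dd^c(\varphi\log\kappa)=d(\varphi\zeta)$ with $\zeta$ invariant. This form has type $(1,1)$.
Lemma 2, with $X=\delta-ie$, shows that $\varphi\zeta$ is a combination of $d\varphi$ and $d^c\varphi$. So
$d(\varphi\zeta)=0$.
\end{proof}

Now let $\tau$ be definite, and put $f=s\log\varphi$, so that $\delta f=1$. The form $dd^c\exp f=s\tau_s$ is
semi-definite with kernel $\mc$. If $a<1$ it is semi-negative. Then $-f$ is strictly plurisubharmonic, and
$M$ is a Siegel domain by Lemma 8.

We therefore assume $a>1$, so that $\tau>0$ and $\exp f$ is convex. Put $\alpha=df_e$, $b=f''_e$ and
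$\vartheta=s\chi$. Differentiating $df_x(Yx)=\vartheta(Y)$ gives
\begin{equation}\label{b}
\alpha(Ye)=\vartheta(Y),\qquad b(Ye,v)=-\alpha(Yv)\qquad(Y\in\ml,\ v\in V).
\end{equation}
In particular $b(e,\cdot)=-\alpha$ and $b(e,e)=-1$. By (\ref{levi}), $b$ is positive definite on
$\ker\alpha$, so it is Lorentzian, and $\alpha(F(u,u))<0$ for $u\ne0$.

An invariant subspace $U\subset V$ foliates $\widetilde\cO$ by open pieces of affine spaces. The leaf through
$e$ is an orbit of the connected group $L'$ with Lie algebra $\ml'=\{Y\in\ml\mid Ye\in U\}$.

\begin{Lm}
If $b\ge0$ on $U$, then the leaves are convex domains. The recession cone of a leaf is $L$-invariant, and
so is the recession cone of the sublevel sets of $f$ in a leaf.
\end{Lm}

\begin{proof}
The form $b+\alpha^2$ is positive definite on $U$, so Lemma 7 applies to $f$ on the leaves. Translate the leaf
through $e$ by a local section of $L$ over a small closed ball in $V/U$. The union of these translates embeds
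in $V$. For large $r$ its subset $\{f\le r\}$ is closed and connected, and it is locally convex because
$\exp f$ is convex. By the Tietze--Nakajima theorem it is convex, and hence so is the whole union. Parallel
slices through interior points of a convex set have the same recession cone. So both cones are invariant
under a neighborhood of the identity of $L$.
\end{proof}

\begin{Lm}
Let $U$ be a minimal invariant subspace on which $b$ is non-degenerate. Write $e=c+c'$ with $c\in U$ and
$c'\perp U$. There is a diagonalizable $X\in\ml$, with $Xe=c$ and $\vartheta(X)=-b(c,c)$, whose eigenspaces are
$$V=U\oplus V_{1/2}\oplus V_0,\qquad P=P_{1/2}\oplus P_0,\qquad \ml=\ml_{1/2}\oplus\ml_0.$$
Here $X=1$ on $U$, $c'\in V_0$ and $V_{1/2}=\ml_{1/2}c'$. For non-zero $Y\in\ml_{1/2}$ and $u\in P_{1/2}$,
\begin{equation}\label{sign}
\alpha(Y^2c')<0,\qquad \alpha(F(u,u))<0.
\end{equation}
\end{Lm}

\begin{proof}
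If $\alpha$ vanished on $U$, so would $b$, by (\ref{b}). Hence $c\ne0$. Choose $X$ with $Xe=c$; by averaging
we may take it to commute with $\h$. By (\ref{b}), $\alpha X=\alpha$ on $U$, and $\alpha(Yc)=\vartheta(Y)$ for
$Y\in\ml'$. For such $Y$ we get
$$\alpha(YXc)=\alpha(XYc)+\vartheta([Y,X])=\alpha(Yc).$$
So $Xc-c\perp U$. Thus $Xc=c$ and $Xc'=0$.

Put $\alpha_1=\alpha X$ and $\alpha_0=\alpha-\alpha_1$. For every $Y\in\ml$ we have
$\alpha_1(Ye)=\alpha(Yc)$. Therefore
$$\alpha_1(XYe)=\alpha([X,Y]c)+\alpha_1(Yc)=\alpha(Yc)=\alpha_1(Ye).$$
So $\alpha_1X=\alpha_1$ and $\alpha_0X=0$. Since $\ml$ is algebraic, we may replace $X$ by its real
diagonalizable part.

At the point $\exp(X\log r)e=rc+c'$ the differential of $f$ is $r^{-1}\alpha_1+\alpha_0$. The Hessian there,
evaluated on $Y(rc+c')$, is $q_0(Y)+r^{-1}q_1(Y)$, where
$$q_0(Y)=-\alpha_1(Y^2c)-\alpha_0(Y^2c'),\qquad q_1(Y)=-\alpha_1(Y^2c').$$
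This is positive definite on $\ker\vartheta/\h$ for all $r>0$. So $q_0$ and $q_1$ are semi-positive there,
with no common kernel. The flow of $\ad X$ preserves $q_0$ and multiplies $q_1$ by $\exp t$. Hence the
eigenvalues of $\ad X$ on $\ml$ are $0$ and $\frac12$, and $q_1>0$ on $\ml_{1/2}$. The same argument, for
$-(r^{-1}\alpha_1+\alpha_0)\circ F$, applies to $P$.

The eigenvalues on $V=\ml c+\ml c'$ lie in $\{0,\frac12,1,\frac32\}$. An eigenvector $v$ for $\frac32$ would
have $\alpha(\ml v)=0$, contradicting (\ref{b}). So the eigenspace $V_1$ is invariant, and it contains $c$. It
lies in $U$, because $V/U$ is spanned by $\ml c'$. By minimality $V_1=U$.
\end{proof}

Let $L_0$ be the connected group of $\ml_0$. We have $L=L_0\exp\ml_{1/2}$ and
$\ml'=\{Y\in\ml_0\mid Yc'=0\}$.

\begin{Th}
Let $M$ be a locally homogeneous l.c.K. manifold with $\tau$ definite. Then $(M,\varphi)$ is one of the
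following, where $A,A'$ are constants.
\begin{itemize}
\item[(a)] The cone over a simply connected homogeneous K\"ahler manifold.
\item[(b)] A homogeneous Siegel domain with a power function.
\item[(c)] $M=\{\Im w<\Phi(z')\}$ and $\varphi=(\Phi-\Im w)^A\kappa(z')$. Here $\{\Im w>\Phi(z')\}$ is a
Siegel domain, and $(\Im w-\Phi)^A\kappa$ is a power function on it, for a group which preserves the
direction of the $w$-axis.
\item[(d)] $M$ is the universal covering of $(\C^m\setminus\R^m)\times D$, where $m\ge2$ and $D$ is a
homogeneous Siegel domain or a point, and $\varphi(z,t)=|\Im z|_t^A\,\kappa(t)$. Here $\kappa$ is a power
function, and $|\cdot|_t$ is a family of Euclidean norms on $\R^m$, equivariant up to scale. For $m=2$ and a
constant norm, a further factor $\exp(A'\arg\Im z)$ may occur.
\item[(e)] $M=\C\times M'$ and $\varphi=\exp\bigl((\Im w+\Psi)/\varphi'\bigr)$, where
$(M',dd^c\Psi,\varphi')$ is as in Proposition 2.
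\end{itemize}
\end{Th}

\begin{proof}
By Theorem 1 and the discussion above, we may assume that $M$ is of Siegel type with $a>1$. Let $U$ be a
minimal invariant subspace of $V$. There are four cases.
\smallskip

{\em Case 1: $b$ is positive definite on $U$.} By Lemma 8, applied to $L'$ acting on $U$, the leaf through
$e$ is $c'+\cC$, for a convex cone $\cC$ containing no line, and $\alpha<0$ on $\cC$. By Lemma 9, $\cC$ is
$L$-invariant. The $L'$-orbit of $-\alpha|_U$ is open in the dual cone, so it is the whole open dual cone.
Applying $L'$ to (\ref{sign}), we see that $Y^2c'$ and $F(u,u)$ lie in $\overline\cC$ for $Y\in\ml_{1/2}$ and
$u\in P_{1/2}$. For $g\in L_0$, the $U$-component of $g\exp(Y)e$ is $g(c+\frac12Y^2c')\in\cC$. Hence
$\alpha_1<0$ on the convex hull $\widehat\cO$ of $\cO+\{F(u,u)\mid u\in P\}$. So $U$ is not contained in the
closure of $\widehat\cO$.

Suppose that every minimal invariant subspace is of this kind. The largest subspace in the closure of
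$\widehat\cO$ is invariant, so it is zero. Thus $\widehat\cO$ is a convex cone containing no line, in which
$L$ has the open orbit $\cO$. Hence $\cO=\widehat\cO$, and we are in case (b).
\smallskip

{\em Case 2: $b$ is negative definite on $U=\R c$.} Let $L$ act on $U$ with character $\chi_U$. The point
$e^+=c'-c$ has the same isotropy algebra as $e$, so its orbit $\cO^+$ is open. The linear form
$Y\mapsto\alpha(Ye^+)$ is the character $\vartheta-2\alpha(c)\chi_U$. It defines a function $f^+$ on
$\widetilde{\cO}^+$ with invariant differential, equal to $\alpha$ at $e^+$. By (\ref{b}), the Hessian of
$f^+$ on $Ye^+$ is
$$-\alpha(Y^2e^+)=b(v,v)-2\,b(c,v)^2/b(c,c),\qquad v=Ye.$$
This is positive definite, because $b$ is Lorentzian and $b(c,c)<0$. By Lemma 8, $D(\cO^+,F)$ is a Siegel
domain.

The point $c'$ is fixed by $\exp\R X$, so it lies in neither $\cO$ nor $\cO^+$. As $\cO^+$ is convex, these
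orbits are distinct. So the line $c'+\R c$ consists of $c'$, a ray in $\cO$, and the opposite ray in $\cO^+$.
Every parallel line meeting one of the orbits is a translate of it by $L$. Let $w$ be a linear coordinate
along $-c$. Then the two domains have the form given in (c), and $\Phi-\Im w$ has character $\chi_U$. For
$A=\chi(X)$, the quotient $\varphi/(\Phi-\Im w)^A$ is independent of $w$.
\smallskip

{\em Case 3: $b$ is Lorentzian on $U$, and $m=\dim U\ge2$.} Here $\alpha(c)=-b(c,c)>0$. We have
$b(c,V_0)=-\alpha_1(V_0)=0$, so $b$ is positive definite on $V_0$. Apply Lemma 8 to the stabilizer of $c$ in
$L_0$, acting on $V_0$ and $P_0$; its Lie algebra contains $\delta-X$. The orbit $\cC'$ of $c'$ defines a
Siegel domain $D=D(\cC',F|_{P_0})$. Lemma 9, for $L_0$ acting on $U\oplus V_0$, shows that $\cC'$ is
$L_0$-invariant. So $L'$ acts on $V_0$ through a compact group.

The image of $L_0$ in $GL(U)$ is irreducible, hence reductive with center in $\C^*$. The image $R$ of $L'$ is
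a compact extension of a normal subgroup of it, and contains the positive scalars. So $R=\R_+\times R^1$,
where $R^1$ is reductive with compact center. The orbit $Rc$ is open, and its stabilizers are compact, since
they preserve $\varphi''|_U$. We claim that $R^1$ is compact.

Let $Y_j$ and $Y^j$ be bases of $\mr$ which are dual for the trace form. The polynomial
$\det(\sum Y_jv\otimes Y^jv)$ on $U$ is $R^1$-invariant. It is non-zero at $c$, because the trace form is
definite on the isotropy algebra. It vanishes at each point whose $R$-orbit is not open. So the $R^1$-orbits in
its level set through $c$ are open in that set, and hence closed.

By \cite{Mo} there is a scalar product on $U$ for which $\mr^1=\mk\oplus\p$, with $\mk$ skew and $\p$
symmetric. After conjugating it, we may assume that $c$ has minimal norm in $R^1c$. Then
$\langle\mr^1c,c\rangle=0$, and $U=\R c\oplus\p c\oplus\mk c$ is an orthogonal sum. Let $\Delta=\sum Y_j^2$,
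where now $Y_j$ is an orthonormal basis of $\p$. This operator is symmetric and commutes with $\mk$, so
$\Delta c\in tc+\p c$ with $t\ge0$. Since $\p\subset[\mr,\mr]$, we have $\alpha(\p c)=0$. By (\ref{b}),
$$\sum b(Y_jc,Y_jc)=-\alpha(\Delta c)=-t\,\alpha(c)\le0.$$
As $b>0$ on $\ker\alpha$, we get $\p c=0$. The stabilizer of $c$ is compact, so $\p=0$, as claimed.

Thus $R^1$ is transitive on the unit sphere, and $R$ is transitive on $U\setminus\{0\}$ and on
$U^*\setminus\{0\}$. Applying $L'$ to (\ref{sign}) now forces $\ml_{1/2}=0$ and $P_{1/2}=0$. So
$D(\cO,F)=(U_\C\setminus U)\times D$.

The $R^1$-invariant norm of unit volume extends to a family $|\cdot|_t$, equivariant up to scale. Put
$A=\chi(X)$. On the unit sphere of $c'+U$, the logarithmic differential of $\varphi/|\Im z|_t^A$ is a closed
invariant $1$-form. If it vanishes, this quotient is a power function on $D$. Otherwise $m=2$, and $\ml$ acts on
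$U$ through $\C$ or through $\mathfrak{gl}(2,\R)$. In the latter case a rotation subgroup of a Levi factor
fixes a point of $\cC'$, and all characters vanish on it, so the $1$-form would vanish. In the former case the
norm is constant, and we get the factor $\exp(A'\arg\Im z)$. This is (d).
\smallskip

{\em Case 4: $b$ is degenerate on $U$.} Then $b\ge0$ on $U$, and its kernel is spanned by a vector $c$ with
$\alpha(c)=1$. Choose $X\in\ml'$ with $Xe=c$. By (\ref{b}), $\alpha(XU)=0$ and $\alpha(\ml'c)=0$. So
$\alpha(\ml'Xc)=0$ and $\alpha(Xc)=0$, which gives $Xc=0$. Thus the leaf through $e$ contains the line
$e+tc$, on which $f=f(e)+t$. By Lemma 9 and minimality, the leaf is all of $e+U$. By convexity, $df(c)=1$ on
the whole leaf. As in Proposition 2, the unipotent radical $L'_u$ of $L'$ is transitive on the leaf. In
particular,
\begin{equation}\label{nil}
\ml\hbox{ contains a nilpotent element on which }\chi\ne0.
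\end{equation}

Let $\cC$ be the recession cone of the sublevel sets of $f$ in the leaf. It is $L$-invariant and contains
$-c$, so it spans $U$. It contains no line, because $\varphi$ is strictly convex. The map $-df|_U$ from
$\widetilde\cO$ to $U^*$ is a submersion with values in the dual cone, so its values are interior points. It
maps the leaf onto an $L'_u$-orbit which is open in an affine hyperplane. The characteristic function of the
dual cone is constant on this orbit, and is strictly convex. Hence $\dim U=1$.

So $M=\C\times M'$, where $M'$ is the universal covering of $D(\cO/U,F)$. The function $f$ is affine on lines
parallel to $c$. Thus $f=(\Im w+\Psi)/\varphi'$, with functions $\Psi$ and $\varphi'=1/df(c)>0$ on $M'$. The
level sets $\{\Im w+\Psi-r\varphi'=0\}$ of $\varphi$ are strictly pseudoconvex for all real $r$. So
$dd^c\varphi'=0$ and $dd^c\Psi>0$. Both $\varphi'$ and $dd^c\Psi$ are semi-invariant, with the character of
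$L$ on $U$. Hence Proposition 2 applies to $M'$. After rescaling $w$ and $\Psi$, this is (e).
\end{proof}

\section{A metric structure theorem of homogeneous l.c.K. manifolds}

It remains to compare $\omega$ with $\tau$ when $\tau$ is definite. We first describe the exceptional
families. In each of them $N$ is the universal covering of the manifold indicated, and $\epsilon>0$ is any
number for which $\omega$ is positive.
\begin{itemize}
\item[(E1)] The complement of the zero section in the tangent bundle of the ball ${\bf B}^n$, $n\ge1$. With
the Bergman metric $g$ and $\lambda=\sum g_{j\bar k}v^jd\bar z^k$,
$$\varphi=|v|,\qquad \omega=dd^c\varphi+\epsilon\,d\Re\lambda.$$
\item[(E2)] The set $\{(z_1,z_2)\in\C^k\times\C^k\mid z_1\ne\bar z_2\}$, $k\ge1$, with
$$\varphi=|z_1-\bar z_2|^2,\qquad \omega=dd^c\varphi+\epsilon\,dd^c(|z_1|^2-|z_2|^2).$$
\item[(E3)] The set $\{(z,u)\in\C^2\mid x=\Im z+|u|^2>0\}$, with
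$$\varphi=x^{3/2},\qquad \omega=dd^c\varphi+\epsilon\Re(\partial x\wedge d\bar u).$$
\end{itemize}
In each case $dd^c\varphi>0$, and the second term is a closed $(1,1)$-form with the same character as
$\varphi$. In (E1) these facts hold because $g$ is K\"ahler with negative bisectional curvature. Transitive
groups are $\R_+\times SU(n,1)$, $\R_+U(k)\ltimes\C^k$, and the Heisenberg group extended by dilations,
respectively. The members of complex dimension two are left-invariant structures on Lie groups, and so belong
to the classifications in \cite{ACHK}, \cite{AO}.

\begin{Ps}
Let $M$ be of Siegel type with $\tau$ definite. If $\omega$ is not a multiple of $\tau$, then up to scale $M$
is (E2) or (E3).
\end{Ps}

\begin{proof}
By Proposition 1, either $\Lambda\ne0$ and $a=2$, or $\Xi\ne0$ and $a=\frac32$. The forms $\gamma_\Lambda$
and $\gamma_\Xi$ vanish on $\langle e,Je\rangle$, so $c_0>0$. Let $U$ be a minimal invariant subspace. A
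non-zero tensor with character $\chi$ rules out (\ref{nil}), so Lemma 10 applies to $U$.

The number $\chi(X)=a\vartheta(X)$ is a sum of two eigenvalues of $X$ on $V$ if $\Lambda\ne0$. It is the sum of
an eigenvalue on $V$ and one on $P$ if $\Xi\neq0$. In both cases $0\le\vartheta(X)\le1$. Now
$\vartheta(X)=-b(c,c)$ is negative if $U$ is positive definite. If $U$ is not, then $U^\perp$ is positive
definite and $\vartheta(X)=1+b(c',c')$. Hence $c'=0$, and $V=\ml c=U$.

If $\dim V\ge2$, Case 3 above gives $P=0$ and $L=\R_+\times R^1$, with $R^1$ compact and transitive on the
sphere. Then $\Lambda\ne0$. So $\chi$ vanishes on $R^1$, and $\varphi$ is a multiple of $|\Im z|^2$. The
endomorphism $\Lambda^2$ is a scalar, so $\Lambda$ is a multiple of an orthogonal complex structure on $V$.
Splitting $V_\C$ into its eigenspaces gives (E2).

If $\dim V=1$, then $\Xi\ne0$, and in suitable coordinates $F(u,u)=-|u|^2$. The relation in Lemma 6 says that
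$\sum du^l\wedge d\bar u^l$ has zero product with a non-zero $(0,1)$-form. So $\dim_\C P=1$. A rotation of $u$
gives (E3).
\end{proof}

\begin{Ps}
Let $M$ be a cone, as in Theorem 1. If $\omega$ is not a multiple of $\tau$, then up to scale $M$ is (E1).
\end{Ps}

\begin{proof}
{\em Step 1.} The closed complex $(1,1)$-forms with character $\chi$ form a finite-dimensional space. The
invariant fields $E$ and $e$ are Killing for $\tau/\varphi$. So $\cL_E-1$ and $\cL_e$ are commuting
skew-Hermitian operators on this space. Let $\gamma$ be a joint eigenvector, and let $r,r'$ be its
eigenvalues for $\cL_Z,\cL_{\bar Z}$, where $Z=E+ie$. Cartan's formula gives
$rr'\gamma=\partial\bar\partial(\gamma(Z,\bar Z))$, and $\gamma(Z,\bar Z)$ is a multiple of $\varphi$. So
$\gamma\in\C\tau$, unless $(r,r')$ is $(2,0)$ or $(0,2)$. Thus
$$\omega=c_0\tau+\gamma+\bar\gamma,\qquad \cL_Z\gamma=2\gamma,\quad \cL_{\bar Z}\gamma=0,\quad\gamma\ne0.$$
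The functions $\gamma(Z,\bar Z)/\varphi$ and ${\rm tr}_\tau\gamma$ are constant, and $\bar Z$ acts on them
with eigenvalue $-1$. So they vanish, and $c_0>0$. Write $\iota_Z\gamma=\varphi\mu$. Then $\mu$ is a non-zero
invariant $(0,1)$-form, with $\mu(\bar Z)=0$ and $d(\varphi\mu)=2\gamma$.

As $\gamma+\bar\gamma$ is traceless, $\sigma=\gamma+\bar\gamma+t\tau$ is semi-positive and degenerate for some
$t>0$. Its kernel $\n$ meets $\mc$ only in $\h$, since $\sigma(Z,\bar Z)\neq0$. So $d\eta>0$ on $\n/\h$.
Lemmas 4 and 5, for $\n$, give $E',e'\in\n$ with $[E',e']=e'$ and $a=\chi(E')<0$. By Lemmas 1 and 5, the
weights of $\ad(E'-ie')$ on $\q$ are among $0,\frac12,\frac{a-1}2,\frac a2$. By Lemma 2, $a$ is one of them. So
$a=-1$.
\smallskip

{\em Step 2: $\s=\ker\chi$ is semi-simple.} We have $\sigma=d(\varphi\zeta)$ with $\zeta$ real and invariant.
Adding a multiple of $\chi$, we may assume $\zeta(E')=0$. For $Y\in\n$ and $X\in\g$,
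$$\zeta([Y,X])=\chi(Y)\zeta(X)-\chi(X)\zeta(Y).$$
Taking $Y=E'$ shows that $\zeta$ is supported on the weight space $\g_{-1}$ of $\ad E'$. So $\zeta$ is a non-zero
linear form on $Q=\g/\n$, with $\zeta\circ\ad Y=\chi(Y)\zeta$ for $Y\in\n$.

Let $\ma\subset\s$ be an abelian ideal of $\g$. For non-zero $X\in\g_{-1}$, Lemma 1 (iii) gives
$0<\sigma(X,[e',X])=-\zeta([X,[e',X]])$, so $X\notin\ma$. Hence $\zeta(\ma)=0$. It follows that $\ma\subset\n$,
and that $\ma$ acts trivially on $Q$. So $\ma$ lies in the subalgebra $\mathfrak f$ of elements of $\n$ which
commute with $J$ on $Q$. This subalgebra is complex, because the period map is holomorphic. An element
$Y\in\mathfrak f$ has the single weight $\frac12\chi(Y)$ on $Q$, and it also has the eigenvalue $\chi(Y)$. So
$\chi(\mathfrak f)=0$. Since $\tau>0$, this forces $\mathfrak f=\h$, and $\ma=0$. Thus $\s$ is semi-simple, and
$\g=\R\oplus\s$.
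\smallskip

{\em Step 3.} The base $B$ is homogeneous under $\s$. Its isotropy algebra $\h\oplus\R e$ is the centralizer of
the element $Y_\eta\in\s$ which is Killing dual to $\eta$. An ideal of $\s$ inside it would lie in $\h$, so the
action is effective. By Borel's theorem \cite{Bo}, this isotropy algebra is compactly embedded and contains a
Cartan subalgebra $\mt$, and each non-compact simple factor of $\s$ is of Hermitian type. The space
$T^{0,1}B$ is a sum of root spaces, one from each pair $\pm\rho$ not orthogonal to $\eta$. The choice is
determined by the positivity of $d\eta$.

The form $\mu$ is a non-zero $\h$-invariant linear form on $T^{0,1}B$. So it is supported on root spaces whose
roots vanish on $\mt\cap\h=\mt\cap\ker\eta$. Hence $\eta$ is proportional to a root $\rho$, and $\s$ is simple.
Moreover $\mu$ is unique up to scale, and $\h$ centralizes the three-dimensional subalgebra $\s^\rho$ defined
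by $\pm\rho$. The orbit of $\R+\s^\rho+\h$ is a complex surface on which $\mu\ne0$. Step 1, applied to it,
produces an element with a non-zero real eigenvalue. So $\s^\rho\cong\mathfrak{sl}(2,\R)$.

A hyperbolic element $X\in\s^\rho$ is conjugate over $\C$ to a multiple of $Y_\eta$. So its centralizer has
dimension $\dim\h+1$, and equals $\h\oplus\R X$. Thus $\s$ has real rank one. Being Hermitian, it is
$\mathfrak{su}(n,1)$, and $\rho$ is a non-compact root. All such roots are conjugate under automorphisms, so the
cone is determined by $n$, up to replacing $\varphi$ by a power.

The manifold in (E1), with the function $|v|$, is such a cone. So we may identify $M$ with it, and
$\varphi=|v|^r$ with $r>0$. Then $Z=\frac2r\sum v^j\partial/\partial v^j$. By the uniqueness of $\mu$, we have
$\iota_Z\gamma=h(|v|)\lambda$ for some function $h$. The equation $\cL_{\bar Z}\gamma=0$ makes $h$ constant, and
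$\cL_Z\gamma=2\gamma$ gives $r=1$. A rotation of $v$ makes $h$ positive.
\end{proof}

\begin{Th}
Let $M$ be a homogeneous l.c.K. manifold with $\theta\ne0$. Its universal covering is holomorphically
isometric to a flat extension of a manifold $N$ for which, up to a constant factor, exactly one of the
following holds.
\begin{itemize}
\item[(I)] $\omega_N=\pm dd^c\varphi$, and $(N,\varphi)$ is of one of the types (a)--(e) of Theorem 2.
\item[(II)] $N$ is a homogeneous Siegel domain and $\omega_N=dd^c(\varphi\log\kappa)$, where $\varphi$ and
$\kappa$ are power functions for the same group and $\varphi$ is pluriharmonic.
\item[(III)] $N$ is one of (E1), (E2), (E3).
\end{itemize}
Conversely, take any such data, with $\varphi$ non-constant and semi-invariant under a transitive group, and
with $\omega_N$ positive at one point. Then every flat extension is a homogeneous l.c.K. manifold. The same
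description holds locally for every locally homogeneous l.c.K. manifold with $\theta\ne0$.
\end{Th}

\begin{proof}
Apply Theorem 1. In its first case, Propositions 1 and 2 give (II). In its second case $\tau$ is definite on
$N$. If $\omega_N$ is a multiple of $\tau$, Theorem 2 gives (I). If it is not, Propositions 3 and 4 give (III).
The three cases are distinguished by $\tau$, which is determined by the l.c.K. structure up to scale.

Conversely, in each case $\omega_N$ is a closed $(1,1)$-form with the same character as $\varphi$. So it is
positive everywhere, and $(\omega_N+\omega_W)/\varphi$ is an invariant l.c.K. form.
\end{proof}

\begin{Cr}
On a locally homogeneous l.c.K. manifold, the form $-\theta\wedge\eta+d\eta$, where $\eta=\theta\circ J$, is
semi-definite. If it is non-degenerate, then $\Omega$ is a constant multiple of it, unless the manifold is
locally one of (E1), (E2), (E3).
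\end{Cr}

\begin{proof}
This form is $\tau/\varphi$. If it is non-degenerate, then $W=0$ and (II) is excluded.
\end{proof}

\begin{Cr}
If $\ad X$ has only imaginary eigenvalues for every $X\in\g$, then $M$ is of Vaisman type. In particular this
holds when $\g$ is compact, as in \cite{HK}, or nilpotent.
\end{Cr}

\begin{proof}
All weights vanish. So in Lemma 4 we have $s=0$ and $\mk'=\mc$, and $M$ is a cone. Step 1 of Proposition 4
shows that $\omega$ is a multiple of $\tau$.
\end{proof}

\section{Locally homogeneous l.c.K. manifolds and examples}

A locally homogeneous Riemannian manifold need not be locally isometric to a homogeneous one \cite{Kw}. For
l.c.K. manifolds we can say exactly when a global model exists.

\begin{Th}
A locally homogeneous l.c.K. manifold with $\theta\ne0$ fails to be locally isomorphic to a homogeneous one if
and only if it is locally a flat extension of the cone over a simply connected homogeneous K\"ahler manifold
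$(B,\beta)$ such that $[\beta]\in H^2(B,\R)$ is not a real multiple of an integral class.
\end{Th}

\begin{proof}
We use Theorem 1. For a flat extension, $H$ is closed in $G$ if it is closed in the group of $\g_N$. For Siegel
type, $H$ is closed by Lemma 5. So let $N$ be a cone.

Suppose that $[\beta]$ is a multiple of an integral class. Then $B$ carries a holomorphic Hermitian line bundle
whose curvature is a non-zero multiple of $\beta$. The complement of its zero section, with a power of the
norm, is locally isomorphic to $N$. Since $B$ is simply connected, the automorphisms of $(B,\beta)$ in a
connected group lift to this bundle. The lifts and the scalars generate a Lie group whose Lie algebra contains
the image of $\g_N$. So $H$ is the identity component of a stabilizer, and is closed.

Conversely, suppose that there is a homogeneous model. The K\"ahler manifold $B$ is obtained locally from
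$\ker\tau$ and $\ker d\eta$, so the model has the same base $B$. Its cone is a principal $\C$-bundle or
$\C^*$-bundle over $B$, whose curvature is a multiple of $\beta$. So $[\beta]$ is zero or a multiple of an
integral class.
\end{proof}

\begin{Ex}
The cone over $\C P^1\times\C P^1$, where the two factors have constant curvature and an irrational ratio of
areas, is a locally homogeneous Vaisman manifold with no homogeneous model. Compare \cite{Kw}.
\end{Ex}

\begin{Ex}
Let $y=\Im t$ on the upper half-plane. The function $\varphi=y^{-1}$ is of type (b). Its flat extension by
$W=\C$, with $j$ constant, is the covering of the Inoue surfaces $S^0$. The data $\varphi=y$ and
$\omega_N=dd^c(y\log y)$ are of type (II). Their flat extension by $W=\R^2$, with $j$ the identity of the upper
half-plane, is the covering of the Inoue surfaces $S^+$.
\end{Ex}

\begin{Ex}
The remaining types of Theorem 2 all occur. For type (c) take $\varphi=(|u|^2-\Im w)^A$ with $A>1$, on the
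exterior of the Siegel domain $\{\Im w>|u|^2\}$. For type (d) take $\varphi=|\Im z|^A$ with $A>1$, on
$\C^m\setminus\R^m$. For type (e) take $\varphi=(y\exp(\Im w/y))^A$ with $A$ large, on the product of $\C$ and
the upper half-plane. None of these metrics is of Vaisman type, since $d\eta$ is non-degenerate for each of
them.
\end{Ex}

\begin{thebibliography}{99}

\bibitem{ACHK} D. V. Alekseevsky, V. Cort\'es, K. Hasegawa and Y. Kamishima, Homogeneous locally conformally
K\"ahler and Sasaki manifolds, Internat. J. Math. 26 (2015); arXiv:1403.3268.

\bibitem{AHK} D. V. Alekseevsky, K. Hasegawa and Y. Kamishima, Homogeneous Sasaki and Vaisman manifolds of
unimodular Lie groups, arXiv:1810.01095.

\bibitem{AO} D. Angella and M. Origlia, Locally conformally K\"ahler structures on four-dimensional solvable
Lie algebras, arXiv:1809.08149.

\bibitem{BB} E. Bedford and D. Burns, Holomorphic mapping of annuli in $\C^n$ and the associated extremal
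function, Ann. Scuola Norm. Sup. Pisa 6 (1979), 381--414.

\bibitem{Bo} A. Borel, K\"ahlerian coset spaces of semisimple Lie groups, Proc. Nat. Acad. Sci. U.S.A. 40
(1954), 1147--1151.

\bibitem{DN} J. Dorfmeister and K. Nakajima, The fundamental conjecture for homogeneous K\"ahler manifolds,
Acta Math. 161 (1988), 23--70.

\bibitem{GMO} P. Gauduchon, A. Moroianu and L. Ornea, Compact homogeneous lcK manifolds are Vaisman, Math.
Ann. 361 (2015), 1043--1048.

\bibitem{GV} S. G. Gindikin and E. B. Vinberg, K\"ahlerian manifolds admitting a transitive solvable
automorphism group, Math. USSR Sb. 3 (1967), 333--351.

\bibitem{Ha} J. Hano, On Kaehlerian homogeneous spaces of unimodular Lie groups, Amer. J. Math. 79 (1957),
885--900.

\bibitem{HK} K. Hasegawa and Y. Kamishima, Compact homogeneous locally conformally K\"ahler manifolds,
arXiv:1312.2202.

\bibitem{Ko} J.-L. Koszul, Vari\'et\'es localement plates et convexit\'e, Osaka J. Math. 2 (1965), 285--290.

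\bibitem{Kw} O. Kowalski, Counter-example to the ``second Singer's theorem'', Ann. Global Anal. Geom. 8
(1990), 211--214.

\bibitem{Mo} G. D. Mostow, Self-adjoint groups, Ann. of Math. 62 (1955), 44--55.

\bibitem{OV} L. Ornea and M. Verbitsky, Compact homogeneous locally conformally K\"ahler manifolds are
Vaisman. A new proof, arXiv:2110.12361.

\bibitem{PS} I. I. Pyatetskii-Shapiro, Automorphic Functions and the Geometry of Classical Domains, Gordon and
Breach, 1969.

\bibitem{Sa} I. Satake, Algebraic Structures of Symmetric Domains, Iwanami Shoten and Princeton University
Press, 1980.

\bibitem{Sh} H. Shima, Homogeneous Hessian manifolds, Ann. Inst. Fourier 30 (1980), 91--128.

\bibitem{V1} E. B. Vinberg, The Morozov--Borel theorem for real Lie groups, Soviet Math. Dokl. 2 (1961),
1416--1419.

\bibitem{V2} E. B. Vinberg, The theory of convex homogeneous cones, Trans. Moscow Math. Soc. 12 (1963),
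340--403.

\end{thebibliography}

\end{document}
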